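# Enriques quotients of K3 surfaces of arbitrary discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sort the Enriques involutions of a K3 surface by the automorphism groups of their quotients, with no bound on the discriminant. We count the quotients with finite automorphism group exactly, and show that they exhaust the quotients for just five transcendental lattices. For the other symmetry types we prove a local-global principle with finitely many exceptions. We also determine when the quotients of singular K3 surfaces become equidistributed in the moduli space.

## 1. Introduction

Let $X$ be a complex projective K3 surface with transcendental lattice $T_X$, and put $d:=|\det T_X|$. The surface is *singular* if $T_X$ has rank $2$. We then write $T_X=[a,b,c]$ for the Gram matrix with diagonal $a,c$ and off-diagonal entry $b$. A fixed-point-free involution of $X$ is an *Enriques involution*. Ohashi [O1] proved that the conjugacy classes of these involutions form a finite set, in bijection with the set $\mathrm{Enr}(X)$ of isomorphism classes of Enriques surfaces covered by $X$.

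Shimada and Veniani [SV] described $\mathrm{Enr}(X)$ by double cosets. By computer, they listed it for singular $X$ with $d\le36$ and found the automorphism groups of 26 quotients. Their first theorem states that the singular K3 surface with $d=7$ has exactly two quotients, with automorphism groups of orders $8$ and $24$. These have types I and II in the Nikulin–Kondo classification of Enriques surfaces with finite automorphism group.

We extend this analysis to all discriminants. For $\kappa\in\{2,4\}$, let $\nu_\kappa(T_X)$ be the number of residues $b \bmod 2\kappa$ for which $[2\kappa,\,b,\,(d+b^2)/2\kappa]$ is an even lattice in the genus of $T_X$. Let $q(T_X)$ be the discriminant form.

**Theorem 1.1.** *Let $X$ be a singular K3 surface with $T_X\ne[2,0,2],[2,0,4],[2,0,8]$. The number of its Enriques quotients of type I (for $\kappa=2$) or type II (for $\kappa=4$) is*
$$\frac{\nu_\kappa(T_X)\,|\mathrm O(q(T_X))|}{2\,|\mathrm{SO}(T_X)|}.$$

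The three excluded surfaces have no Enriques involution [Se]. Types III–VII and the case of Picard number $19$ are known (Section 2.4). So the quotients with finite automorphism group are now counted for every K3 surface.

**Corollary 1.2.** *A singular K3 surface of prime discriminant $d\equiv7\bmod8$ has exactly two Enriques quotients with finite automorphism group. The groups have orders $8$ and $24$.*

The absence of further quotients for $d=7$ is exceptional.

**Theorem 1.3.** *Let $X$ be a K3 surface with an Enriques involution. All its Enriques quotients have finite automorphism group if and only if $T_X$ is one of*
$$[2,1,4],\quad[2,0,6],\quad[4,2,6],\quad[4,0,6],\quad U\oplus[4].$$

To treat infinite groups, we divide Enriques surfaces into finitely many *symmetry types* (Section 3.1). The symmetry type of $Y$ determines its nef chamber and its group of semi-symplectic automorphisms. This group is all of $\mathrm{Aut}(Y)$ when $\pm1$ are the only Hodge isometries of $T_X$. We also attach to $Y$ a lattice $P_Y$ of signature $(2,k)$ with $0\le k\le10$.

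**Theorem 1.4.** *There is a constant $d_0$ with the following property. Let $X$ be any K3 surface with $d>d_0$, and let $Y_0$ be any Enriques surface. Then $X$ has a quotient of the symmetry type of $Y_0$ if and only if $T_X\otimes\mathbb Z_p$ embeds primitively into $P_{Y_0}\otimes\mathbb Z_p$ for every prime $p$.*

*If this holds and $X$ is singular, the number of such quotients is $d^{(k-1)/2+o(1)}$ as $d\to\infty$, where $k=\operatorname{rank}P_{Y_0}-2$.*

For example, $Y_0$ may be any of the $(\tau,\bar\tau)$-generic surfaces whose automorphism groups were computed by Brandhorst and Shimada [BS]. Then $P_{Y_0}$ is the transcendental lattice of the cover of $Y_0$.

The last result locates the quotients. The moduli space of Enriques surfaces carries a natural probability measure, induced by the invariant measure on the period domain.

**Theorem 1.5.** *Let $X_1,X_2,\dots$ be singular K3 surfaces, each with an Enriques involution. The sets $\mathrm{Enr}(X_j)$ become equidistributed in the moduli space if and only if the minimum of $T_{X_j}$ tends to infinity.*

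*Remark 1.6.* We do not compute $d_0$. The exceptions to Theorem 1.4 include the co-idoneal lattices of Brandhorst, Sonel and Veniani [BSV], whose enumeration is tied to Euler's idoneal numbers. They used the mass formula to prove that these lattices are finite in number, and Theorem 1.4 refines that result.

Festi and Veniani [FV] determined the quotients of the general K3 covers of types I and II. Hulek and Schütt [HS] constructed Enriques involutions on singular K3 surfaces geometrically. The gluing count in Section 5.1 resembles Ma's count of decompositions of abelian surfaces [Ma]. Lattice point problems like the one behind Theorem 1.5, including the condition on the minimum, are familiar from ergodic methods [EV, GO]. Our proof uses a cusp and the classical circle method instead.

Section 2 collects the tools. Sections 3 and 4 prove Theorems 1.4 and 1.5, and Section 5 treats finite automorphism groups. The proof of Theorem 1.3 uses the published tables of [SV] for $d\le36$. No new machine computation is needed.

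## 2. Preliminaries

### 2.1. Lattices

The root lattices $A_n,D_n,E_n$ are positive definite, $U$ is the hyperbolic plane, and $L_{10}:=U\oplus E_8(-1)$. An *$n$-vector* is a vector of square $n$. We put $L_p:=L\otimes\mathbb Z_p$. For definite $L$, let $\min L$ be the least absolute value of the square of a non-zero vector.

The genus of an even (resp. odd) lattice is determined by its signature and its discriminant quadratic (resp. bilinear) form [N1]. A lattice that embeds into $L$ over $\mathbb R$, and primitively over every $\mathbb Z_p$, embeds primitively into some lattice in the genus of $L$ [Ki].

**Lemma 2.1.1.** *Let $A\subset L$ be a primitive non-degenerate sublattice, and let $A'$ be in the genus of $A$. Then there is an overlattice $L'$ of $A'\oplus A^\perp$ with isometries $L_p\to L'_p$ that fix $A^\perp$ pointwise and map $A_p$ onto $A'_p$.*

*Proof.* Choose isometries $A_p\to A'_p$, extend them by the identity, and let $L'_p$ be the image of $L_p$. This image is $A'_p\oplus A_p^\perp$ for almost all $p$, so the $L'_p$ come from a lattice. ∎

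### 2.2. Siegel's formula

We need three consequences of Siegel's formula [Si, Kn, Ki].

**Lemma 2.2.1.** *Fix $k\ge1$ and $B$. In a genus of positive definite lattices of rank $k$ and determinant $D$, give each class $A$ the weight $1/|\mathrm O(A)|$. The weighted proportion of classes with $\min A\le B$ tends to $0$ as $D\to\infty$, uniformly in the genus.*

*Proof.* The case $k=1$ is clear. For $k\ge2$, the average number of $m$-vectors is
$$c_k\,m^{k/2-1}D^{-1/2}\prod_p\alpha_p(m),$$
where $\alpha_p$ is the density of the image of the Haar probability measure of $A_p$ under $x\mapsto\langle x,x\rangle$. Let $m\le B$.

The function $\alpha_p$ is constant on $m\mathbb Z_p^{\times2}$, a set of measure at least $1/(8m)$. Hence $\alpha_p(m)\le8m$, and the primes dividing $2mD$ contribute at most $D^{o(1)}$.

At the other primes, $\alpha_p(m)=1+O(p^{-2})$ if $k\ge4$. It equals $1+\chi(p)/p$ if $k=3$ and $1-\chi(p)/p$ if $k=2$, where $\chi$ is an imaginary quadratic character of conductor $O(D)$. Since $L(1,\chi)=D^{o(1)}$ by Siegel's theorem, the average is at most $D^{-1/2+o(1)}$. ∎

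Let $P$ be an even lattice of signature $(2,k)$ with $k\ge1$, and let $P_1,\dots,P_h$ represent its genus. For an even positive definite binary lattice $T$ of determinant $d$, put
$$M(T,P):=\sum_i\sum_\varphi\frac1{|\mathrm{Stab}(\varphi)|},$$
where $\varphi$ runs over the $\mathrm O(P_i)$-orbits of primitive embeddings $T\to P_i$. The stabilizers are finite groups of bounded order.

**Lemma 2.2.2.** *Fix $P$, and suppose that $M(T,P)\ne0$. Then $M(T,P)=d^{(k-1)/2+o(1)}$. If $k=10$, then $M(T,P)\asymp d^{9/2}$.*

*Proof.* Siegel's formula reads $M(T,P)=c_P\,d^{(k-1)/2}\prod_p\beta_p$, where $c_P>0$ and $\beta_p$ is the local density of primitive embeddings. For fixed $p$, Hensel's lemma shows that $\beta_p$ depends only on $T$ modulo a fixed power of $p$. So it takes finitely many values.

For $p\nmid2\det P$, the density $\beta_p$ is $p^{-2k-1}$ times the number of injective isometries $T/pT\to P/pP$. If also $p\nmid d$, Witt's theorem expresses this number as a quotient of orders of orthogonal groups. This gives $\beta_p=1+O(p^{-2})$, with an extra factor $(1-\chi(p)/p)^{-1}$ when $k=2$, for a character $\chi$ as above.

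If $p\mid d$, count successively the images of an orthogonal basis of $T/pT$. In a non-degenerate quadratic space of dimension $n\geq 1$ over $\mathbb F_p$, the number of non-zero vectors of given square is $0$ or $\asymp p^{n-1}$. For $n\ge5$ it is $p^{n-1}(1+O(p^{-2}))$. Apply this first to $P/pP$, and then to $v^\perp$ or $v^\perp/v$, where $v$ is the first image. We get $\beta_p\asymp1$, and $\beta_p=1+O(p^{-2})$ if $k=10$. Both assertions follow. ∎

Finally, let $L$ be a fixed even lattice of signature $(1,9)$. Its products of local densities are bounded, so Siegel's formula gives
$$\#\bigl(\{t\in L\mid\langle t,t\rangle=m\}/\mathrm O(L)\bigr)\ll m^4\qquad(m>0).\tag{2.1}$$

### 2.3. Enriques involutions

The anti-invariant lattice of an Enriques involution is $\Lambda:=U\oplus L_{10}(2)$, which is unique in its genus. Let $\mathrm O(T_X,\omega_X)$ be the group of Hodge isometries. For singular $X$ it equals $\mathrm{SO}(T_X)$.

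**Theorem 2.3.1** (Keum [Ke], Ohashi [O2]). *The set $\mathrm{Enr}(X)$ is in bijection with the primitive embeddings $T_X\to\Lambda$ whose orthogonal complement has no $(-2)$-vector, modulo $\mathrm O(\Lambda)\times\mathrm O(T_X,\omega_X)$.*

Following Allcock [A], we also use the form $(x,y):=-\langle x,y\rangle/2$. If $e,f$ is the standard basis of $U$, then
$$I:=\mathbb Z(e+f)\oplus\mathbb Z(e-f)\oplus L_{10}(2)$$
is odd unimodular for this form. Its even sublattice is $\Lambda_0:=2\Lambda^\vee$, and $\Lambda$ is the dual of $\Lambda_0$ for $(\ ,\ )$. Every $x\in\Lambda$ with $(x,x)$ odd lies in $I$.

For a quotient $Y$ given by $T_X\subset\Lambda$, let $K_Y$ be $I\cap T_X^\perp$ with the positive definite form $(\ ,\ )$. The condition in Theorem 2.3.1 says that $K_Y$ has no $1$-vector. If $X$ is singular, $T_X\cap I$ has index $1$ or $2$ in $T_X$, so
$$\det K_Y\in\{d/4,\ d\}.\tag{2.2}$$

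**Lemma 2.3.2.** *Let $Y\in\mathrm{Enr}(X)$. Every lattice without $1$-vectors in the genus of $K_Y$ is isomorphic to $K_{Y'}$ for some $Y'\in\mathrm{Enr}(X)$.*

*Proof.* Apply Lemma 2.1.1 to $K_Y\subset I$. We obtain a lattice $I'\cong I$, and the dual $\Lambda'$ of its even sublattice is isomorphic to $\Lambda$. The local isometries fix $T_X$ and carry $\Lambda_p$ to $\Lambda'_p$. Hence $T_X$ is primitive in $\Lambda'$, and Theorem 2.3.1 applies. ∎

### 2.4. Finite automorphism groups

Let $R_Y\subset\Lambda_0$ be generated by the $2$-vectors of $K_Y$. Nikulin's *root invariant* consists of $R_Y$ and the kernel of $R_Y/2R_Y\to\Lambda_0/2\Lambda$.

By Nikulin [N2] and Kondo [Ko], $\mathrm{Aut}(Y)$ is finite for exactly seven root invariants. Types I and II form irreducible one-dimensional families, with groups of orders $8$ and $24$. Each other type is a single surface. The root lattices, and the transcendental lattices of the general covers, are as follows (see also [SV, FV]).

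| Type | $R_Y$ | $T_X$ |
|---|---|---|
| I | $E_8+A_1$ | $U\oplus[4]$ |
| II | $D_9$ | $U\oplus[8]$ |
| III | $D_8+2A_1$ | $[4,0,4]$ |
| IV | $2D_5$ | $[4,0,4]$ |
| V | $E_7+A_2+A_1$ | $[4,2,4]$ |
| VI | $E_6+A_4$ | $[4,1,4]$ |
| VII | $A_9+A_1$ | $[4,2,6]$ |

The kernel is trivial for types I and II. It is automatically trivial when $R_Y$ is $E_8+A_1$ or $D_9$, since these have no proper integral overlattice without $1$-vectors. Thus $R_Y$ alone characterizes these two types.

**Theorem 2.4.1** (Festi–Veniani [FV]). *If $T_X=U\oplus[4]$, then $X$ has one Enriques quotient, of type I. If $T_X=U\oplus[8]$, then $X$ has two: one of type II, and one with $T_X^\perp\cong E_8(-2)\oplus[-8]$ in $\Lambda$.*

The last quotient has root lattice of rank at most $8$, so its automorphism group is infinite.

## 3. Classification of Enriques involutions by symmetry type

### 3.1. Symmetry types

For $Y$ given by $T_X\subset\Lambda$, put
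$$G_Y:=\{\gamma\in\mathrm O(\Lambda)\mid\gamma|_{T_X}=\mathrm{id}\},\qquad P_Y:=\Lambda^{G_Y}.$$
The group $G_Y$ is finite because $T_X^\perp$ is definite.

**Definition 3.1.1.** Two Enriques surfaces $Y,Y'$ have the same *symmetry type* if, for some isomorphism $G_Y\cong G_{Y'}$, there is an equivariant isometry $\Lambda_p\to\Lambda_p$ for every $p$.

The arithmetic group $\mathrm O(\Lambda)$ has finitely many conjugacy classes of finite subgroups [PR, Chapter 4]. So there are finitely many symmetry types.

Let $S_Y\cong L_{10}$ be the numerical lattice and $N_Y$ the nef chamber. Let $\mathrm{Aut}_s(Y)$ be the group of *semi-symplectic* automorphisms, those acting trivially on $H^0(Y,\omega_Y^{\otimes2})$.

**Proposition 3.1.2.** *If $Y$ and $Y'$ have the same symmetry type, there are compatible isomorphisms $(S_Y,N_Y)\cong(S_{Y'},N_{Y'})$ and $\mathrm{Aut}_s(Y)\cong\mathrm{Aut}_s(Y')$.*

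*Proof.* The gluing in $H^2(X,\mathbb Z)$ identifies the quadratic spaces $S_Y/2S_Y$ and $V:=\Lambda_0/2\Lambda$. Let $\Delta_Y\subset V$ be the image of the $2$-vectors of $K_Y$. Then $N_Y$ is a chamber for the reflections in the $(-2)$-vectors of $S_Y$ with class in $\Delta_Y$ [BG, Section 3].

Each semi-symplectic automorphism has a unique symplectic lift to $X$. The Torelli theorem therefore gives
$$\mathrm{Aut}_s(Y)\cong\{(g,\gamma)\in\mathrm O(S_Y,N_Y)\times G_Y\mid g\text{ and }\gamma\text{ agree on }V\}.\tag{3.1}$$

If the reflection in a primitive vector $r$ lies in $G_Y$, then $2r/\langle r,r\rangle\in\Lambda^\vee\subset\frac12\Lambda$. Since $\langle r,r\rangle\ne-2$, we get $\langle r,r\rangle=-4$ and $r\in\Lambda_0$. So the reflections in $G_Y$ are exactly those in the $2$-vectors of $K_Y$, and the action of $G_Y$ on $\Lambda\otimes\mathbb Z_2$ determines $\Delta_Y$.

The given $2$-adic isometry thus induces an equivariant isometry of $V$ taking $\Delta_Y$ to $\Delta_{Y'}$. It lifts to an isometry $S_Y\to S_{Y'}$ preserving the positive cones [BP]. Compose the lift with reflections so that $N_Y$ maps to $N_{Y'}$. These reflections act on $V$ as elements of $G_{Y'}$, so equivariance is retained after an inner automorphism of $G_{Y'}$. Now apply (3.1). ∎

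### 3.2. The local-global principle

*Proof of Theorem 1.4.* The local conditions are necessary because $T_X$ is primitive in $P_Y$.

There are finitely many conjugacy classes of pairs $G\subset G'$ of finite subgroups of $\mathrm O(\Lambda)$. Hence there is a constant $B$ such that, whenever $\Lambda^{G'}\ne\Lambda^G$, the orthogonal complement of $\Lambda^{G'}$ in $\Lambda^G$ contains a non-zero vector $x$ with $|\langle x,x\rangle|\le B$.

Put $G:=G_{Y_0}$, $P:=P_{Y_0}$ and $C:=P^\perp\subset\Lambda$. Then $G$ is the full pointwise stabilizer of $P$, and $C$ has no $(-2)$-vector. Call a primitive embedding of $T:=T_X$ into a lattice $P'$ in the genus of $P$ *good* if its orthogonal complement $A$ satisfies $\min A>B$.

*Step 1: a good embedding gives a quotient of the required type.* Lemma 2.1.1 gives an overlattice $\Lambda'\cong\Lambda$ of $P'\oplus C$. The local isometries $\Lambda_p\to\Lambda'_p$ commute with every isometry of $C$ extended by the identity. So they are $G$-equivariant, and $G$ is the pointwise stabilizer of $P'$ in $\mathrm O(\Lambda')$.

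Let $G'\supset G$ be the pointwise stabilizer of $T$. The complement of $\Lambda'^{G'}$ in $P'$ lies in $A$, so it is zero by the choice of $B$. Hence $G'=G$. If a $(-2)$-vector were orthogonal to $T$, its reflection would lie in $G$, and the vector would lie in $C$. This is impossible. Theorem 2.3.1 now gives a quotient $Y$ with $G_Y=G$ and $P_Y=P'$.

*Step 2: existence.* The local conditions give a primitive embedding of $T$ into some $P'$. Its complement satisfies $|\det A|\ge d/|\det P|$. For large $d$, Lemma 2.2.1 gives a lattice $A'$ in the genus of $A$ with $\min A'>B$. Lemma 2.1.1, applied to $A\subset P'$, yields a good embedding. Only finitely many $P$ occur, so one constant $d_0$ serves for all $Y_0$.

*Step 3: counting.* Let $X$ be singular. The orbits of embeddings locally equivalent to a given $\varphi$ correspond to
$$\mathrm O(A\otimes\mathbb Q)\backslash\mathrm O(A\otimes\mathbb A_f)/H,$$
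where $H$ is the product of the local stabilizers of $\varphi$. The orbits with complement $A'$ have total weight $[\prod_p\mathrm O(A_p):H]/|\mathrm O(A')|$. By Lemma 2.2.1, good embeddings therefore contribute $(1-o(1))M(T,P)$.

The lattice $P_Y$ is intrinsic. So two good embeddings giving the same quotient differ by an isometry of their targets and an element of $\mathrm{SO}(T)$. As $|\mathrm{SO}(T)|\le6$, the number of quotients of the given type is $\gg M(T,P)$.

Conversely, the groups $G_Y$ of this type fall into finitely many conjugacy classes. Each $P_Y$ is in the genus of $P$, and a subgroup of finite index in $\mathrm O(P_Y)$ extends to $\Lambda$. So the number of quotients is $\ll M(T,P)$. Lemma 2.2.2 finishes the proof. ∎

## 4. Distribution in the moduli space

Let $\mathcal D$ be the space of oriented positive planes in $\Lambda\otimes\mathbb R$. The moduli space of Enriques surfaces is an open subset of full measure in $\mathcal M:=\mathcal D/\mathrm O(\Lambda)$. Let $\mu$ be the probability measure on $\mathcal M$ induced by the invariant measure. Equidistribution means weak convergence of the normalized counting measures to $\mu$.

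In this section $T$ is an oriented even positive definite binary lattice of determinant $d$, and $\psi(x):=\exp(2\pi ix)$.

### 4.1. Coordinates at a cusp

Fix an even lattice $L$ of signature $(1,9)$. An oriented positive plane in $(U\oplus L)\otimes\mathbb R$ corresponds to the period
$$f+z-\tfrac12\langle z,z\rangle e,\qquad z=x+iy\in L\otimes\mathbb C,\quad\langle y,y\rangle>0.$$
The projection of $e$ to this plane has square $1/\langle y,y\rangle$. Translations of $z$ by $L\otimes\mathbb R$ are induced by real isometries, and $L\rtimes\mathrm O(L)$ acts on $U\oplus L$.

Let $\varphi\colon T\to U\oplus L$ be an embedding, not necessarily primitive. Since $e^\perp$ contains no positive plane, $T$ has an oriented basis $v,w$ with
$$\langle\varphi(v),e\rangle=n>0,\qquad\langle\varphi(w),e\rangle=0.$$
The vector $u:=nw$ is determined by $\varphi$. For each primitive $w$ fix a choice of $v$, and let $[a,b,m]$ be the Gram matrix of $v,w$.

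Write $\varphi(v)=nf+s+\alpha e$ and $\varphi(w)=t+\beta e$ with $s,t\in L$. Eliminating $\alpha$ and $\beta$ identifies the embeddings with given $u$ with the pairs $(s,t)$ such that
$$\langle t,t\rangle=m,\qquad\langle s,t\rangle\equiv b\bmod n,\qquad\langle s,s\rangle\equiv a\bmod2n.\tag{4.1}$$
The period of $\varphi$ is
$$z(\varphi)=\frac sn+\frac{-b+i\sqrt d}{nm}\,t,\qquad\text{so that}\quad\langle y,y\rangle=\frac d{\langle u,u\rangle}.\tag{4.2}$$
Translation by $L$ changes $s$ by $nL$.

**Lemma 4.1.1.** *The embeddings with given $u$ form $O(\langle u,u\rangle^4)$ orbits under $L\rtimes\mathrm O(L)$.*

*Proof.* Fix $t$, equal to $c$ times a primitive vector. The number of $s\in L/nL$ satisfying (4.1) is at most
$$n^{-2}\sum_{h,j\bmod n}\Bigl|\sum_{s\in L/nL}\psi\Bigl(\frac{h\langle s,s\rangle/2+j\langle s,t\rangle}n\Bigr)\Bigr|.$$
Put $\delta:=\gcd(h,n)$. Squaring the inner sum shows that it is $O(n^5\delta^5)$. Translating $s$ by $(n/\delta)L$ shows that it vanishes unless $j\langle L,t\rangle\subset\delta\mathbb Z$, which leaves $O(cn/\delta)$ values of $j$. The number of $s$ is therefore
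$$\ll n^{-2}\sum_{\delta\mid n}c\,(n/\delta)^2n^5\delta^5\ll cn^8.$$
By (2.1), the sum over the orbits of $t$ is $\ll n^8\sum_cc\,(m/c^2)^4\ll n^8m^4$. ∎

We also count the vectors $u$. Let $w_0$ be a shortest vector of $T$. Using a reduced basis, one sees that $T\setminus\mathbb Zw_0$ has $O(Z/\sqrt d)$ vectors of square at most $Z$. Hence, for fixed $C$ and all $J\ge1$,
$$\#\{u=nw\mid\langle u,u\rangle\le Cd,\ n\ge J\}\ll\sqrt d\,\bigl((\min T)^{-1/2}+J^{-1}\bigr).\tag{4.3}$$

### 4.2. Exponential sums

Fix a Euclidean norm on $L\otimes\mathbb R$.

**Lemma 4.2.1.** *Let $g$ range over smooth functions on $L\otimes\mathbb R$ with support in a fixed compact set and with fixed bounds on all derivatives. For every $\eta>0$ there is $Q$ with the following property. If $\xi\in L\otimes\mathbb R$ satisfies $\operatorname{dist}(q\xi,L^\vee)\ge Q/\sqrt m$ for all integers $1\le q\le Q$, then*
$$\Bigl|\sum_{t\in L,\ \langle t,t\rangle=m}g(t/\sqrt m)\,\psi(\langle\xi,t\rangle)\Bigr|\le\eta m^4.$$

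*Proof.* Put $\rho:=\sqrt m$ and
$$\Theta(\theta):=\sum_{t\in L}g(t/\rho)\,\psi\bigl(\theta\langle t,t\rangle/2+\langle\xi,t\rangle\bigr).$$
It suffices to bound $\int_0^1|\Theta|$. By Dirichlet's theorem, write $\theta=r/q+\beta$ with $\gcd(r,q)=1$, $q\le\rho$ and $|\beta|\le1/(q\rho)$.

Expand $|\Theta|^2$, fix the difference of the two summation variables, and apply Poisson summation to the remaining variable. In coordinates on $L^\vee\supset L$, this gives, uniformly in $\xi$,
$$|\Theta(\theta)|^2\ll\rho^{10}\Bigl(\sum_{h\in\mathbb Z,\ |h|\ll\rho}(1+\rho\|\theta h\|)^{-2}\Bigr)^{10},$$
where $\|\cdot\|$ is the distance to $\mathbb Z$.

The plane lattice $\{(h/\rho,\ \rho(\theta h-j))\mid h,j\in\mathbb Z\}$ has covolume $1$. It contains the primitive vector $(q/\rho,\rho q\beta)$, whose length $\ell$ satisfies $\ell\asymp q(1+m|\beta|)/\rho$ and $\ell\le2$. So it has $O(1/\ell)$ points in any box of bounded size. The sum over $h$ is thus $O(1/\ell)$, and
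$$\Theta(\theta)\ll m^5q^{-5}(1+m|\beta|)^{-5}.$$
The $\theta$ with $q>Q_1$ or $m|\beta|>Q_1$ contribute $O(m^4Q_1^{-3})$. Fix $Q_1$ so that this is at most $\eta m^4/2$, and let $Q\ge Q_1$.

The remaining $\theta$ form a set of measure $O_{Q_1}(1/m)$. For these, split $L$ into classes modulo $qL$ and apply Poisson summation to each class. The functions $g(x)\psi(m\beta\langle x,x\rangle/2)$ have derivatives bounded in terms of $Q_1$, so
$$\Theta(\theta)\ll_{Q_1}m^5\bigl(1+\rho\operatorname{dist}(q\xi,L^\vee)\bigr)^{-1}\le m^5/Q.$$
Taking $Q$ large proves the lemma. ∎

For $\lambda\in L^\vee$ and a smooth function $g$ with compact support in $\{\langle y,y\rangle>0\}$, put
$$W_T(\lambda,g):=\sum_{\varphi\bmod L}\psi(\langle\lambda,x(\varphi)\rangle)\,g(y(\varphi)).$$
Let $W_T^*(\lambda,g)$ be the same sum restricted to primitive embeddings.

**Proposition 4.2.2.** *For fixed $\lambda$ and $g$, both sums are $O(d^{9/2})$. If $\lambda\ne0$, both are $o(d^{9/2})$ as $\min T\to\infty$.*

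*Proof.* By (4.2), only vectors $u$ with $\langle u,u\rangle\asymp d$ contribute. The group $\mathrm O(L)$ acts properly on $\{\langle y,y\rangle>0\}$, so each $u$ contributes $O(d^4)$ by Lemma 4.1.1. Then (4.3) gives the first assertion. It also shows that the terms with $n\ge J$ contribute
$$O\bigl(d^{9/2}((\min T)^{-1/2}+J^{-1})\bigr).$$

Let $\lambda\ne0$, and fix $J$ and $\eta$. For $u$ with $n<J$, fix $s\bmod nL$ and detect the congruence $\langle s,t\rangle\equiv b\bmod n$ by additive characters. The sum over $t$ becomes an average of sums as in Lemma 4.2.1, with
$$\xi=\frac{js}n-\frac{b\lambda}{nm}\qquad(j\bmod n).$$
The weights are dilates of $g$ by $\sqrt{d/\langle u,u\rangle}\asymp1$.

Suppose that the hypothesis of that lemma fails for some $q\le Q$. Multiplying by $n$ gives
$$\operatorname{dist}(qb\lambda/m,L^\vee)<JQ/\sqrt m.$$
Pair with a fixed $l\in L$ such that $c:=\langle\lambda,l\rangle\ne0$. We find an integer $r$ with $|cqb/m-r|\ll JQ/\sqrt m$. The non-zero vector $cqv-rw\in T$ then has square
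$$m\Bigl(\frac{cqb}m-r\Bigr)^2+\frac{c^2q^2d}m\ll J^2Q^2.$$
This is impossible once $\min T$ is large. The lemma therefore applies, and the terms with $n<J$ contribute $O(J^{10}\eta\,d^{9/2})$. Letting first $\eta\to0$ and then $J\to\infty$, we get $W_T=o(d^{9/2})$.

Every embedding of $T$ extends to a primitive embedding of a unique even overlattice. Möbius inversion gives
$$W_T^*=\sum_{T'\supset T}\epsilon(T'/T)\,W_{T'},\qquad|\epsilon(T'/T)|\le[T':T].$$
There are at most $j^2$ overlattices of index $j$. Each has determinant $d/j^2$ and minimum at least $(\min T)/j^2$. So the terms of index $j$ contribute $O(j^{-6}d^{9/2})$, and $o(d^{9/2})$ for fixed $j$. The assertion for $W_T^*$ follows. ∎

### 4.3. Equidistribution

*Proof of Theorem 1.5.* Suppose that $\min T_{X_j}=m_0$ along a subsequence. The planes containing an $m_0$-vector of $\Lambda$ form a locally finite union of proper closed submanifolds of $\mathcal D$. Their image in $\mathcal M$ is a closed null set containing every $\mathrm{Enr}(X_j)$ of the subsequence. So equidistribution fails.

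Now let $T=T_{X_j}$ with $\min T\to\infty$. Summing over primitive embeddings $T\to\Lambda$, define measures on $\mathcal D$ and $\mathcal M$ by
$$\sigma_T:=d^{-9/2}\sum_\varphi\delta_{z(\varphi)},\qquad\bar\sigma_T:=d^{-9/2}\sum_{\varphi\bmod\mathrm O(\Lambda)}\frac{\delta_{z(\varphi)}}{|\mathrm{Stab}(\varphi)|}.$$
By Lemma 2.2.2, the total mass of $\bar\sigma_T$ is bounded above and away from zero.

*Step 1: no mass escapes.* By Mahler's criterion, the planes to which every primitive isotropic vector of $\Lambda$ projects with square at least $\eta>0$ have compact image in $\mathcal M$.

There are two orbits of primitive isotropic vectors [St]. They are represented by $e$ in the two descriptions
$$\Lambda=U\oplus L_{10}(2),\qquad\Lambda\cong(\mathbb Ze+2\mathbb Zf)\oplus L'\subset U\oplus L',\quad L':=U\oplus E_8(-2).$$
In each description the group $L\rtimes\mathrm O(L)$ of Section 4.1 preserves $\Lambda$. The projection of $e$ has square $\langle u,u\rangle/d$. By Lemma 4.1.1 and (4.3), for $\eta\le1$ the mass outside the compact set is
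$$\ll d^{-9/2}\sum_{0<\langle u,u\rangle<\eta d}\langle u,u\rangle^4\ll\eta^4.$$

*Step 2: every limit is invariant.* Take $L=L_{10}(2)$. By Proposition 4.2.2, the measures $\sigma_T$ are locally bounded, and all non-zero Fourier coefficients in $x$ of any limit $\sigma$ vanish. Hence $\sigma$ is invariant under translations by $L\otimes\mathbb R$.

It is also invariant under $\mathrm O(\Lambda)$, which contains the interchange of $e$ and $f$. The translations and their conjugates by this interchange are opposite unipotent radicals, and they generate the identity component of $\mathrm O(2,10)$. Moreover, $\mathrm O(\Lambda)$ exchanges the two components of $\mathcal D$. So $\sigma$ is a multiple of the invariant measure. With Step 1, this shows that the normalized $\bar\sigma_T$ converge weakly to $\mu$.

*Step 3: from embeddings to surfaces.* Let $Z\subset\mathcal M$ be the closed null set of points whose stabilizer is larger than $\{\pm1\}$. It contains all periods orthogonal to a $(-2)$-vector. Since $\bar\sigma_T(Z)\to0$ and stabilizers have bounded order, only $o(d^{9/2})$ quotients lie in $Z$.

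Outside $Z$, every orbit of embeddings has weight $1$ and defines a quotient. Each such quotient comes from exactly $|\mathrm{SO}(T)|/2$ orbits. So the normalized counting measures on $\mathrm{Enr}(X_j)$ also converge to $\mu$. ∎

## 5. Enriques quotients with finite automorphism group

### 5.1. Conjugacy classes of types I and II

Put $R^{(2)}:=E_8+A_1$ and $R^{(4)}:=D_9$. Fix $\kappa\in\{2,4\}$, and let
$$R:=R^{(\kappa)},\qquad P:=U\oplus\mathbb Zg,\qquad\langle g,g\rangle=2\kappa.$$

Suppose that $R_Y\cong R$. A very general period orthogonal to $R_Y$ gives a surface with the same root lattice, so $R_Y^\perp\cong P$ by Section 2.4. In rank $3$ the only Hodge isometries of a transcendental lattice are $\pm1$. Theorems 2.3.1 and 2.4.1 thus show that the embeddings $P\to\Lambda$ arising in this way form a single $\mathrm O(\Lambda)$-orbit. In particular, every isometry of $P$ extends to $\Lambda$. We fix one such embedding, with $R\subset P^\perp$.

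**Lemma 5.1.1.** *Let $T\subset P$ be a primitive positive definite sublattice of rank $2$, other than $[2,0,2]$, $[2,0,4]$, $[2,0,8]$. Then $K:=I\cap T^\perp$ has no $1$-vector, and its $2$-vectors generate $R$.*

*Proof.* Let $x$ be a $2$-vector of $K$ outside $R$. Since $x\in2\Lambda^\vee$, we can write $x=x_R+2p$, with $x_R$ in the dual of $R$ and $0\ne p\in P^\vee$. Then
$$2=(x_R,x_R)-2\langle p,p\rangle,\qquad0<-2\langle p,p\rangle\equiv-l^2/\kappa\bmod4$$
for some integer $l$.

For $\kappa=4$, the only possibility is $-2\langle p,p\rangle=7/4$. It would require a vector of square $1/4$ in the dual of $D_9$, and there is none.

For $\kappa=2$, the only possibility is $-2\langle p,p\rangle=2$. Then $x\in P$, $\langle x,x\rangle=-4$ and $\langle x,P\rangle\subset2\mathbb Z$. Its complement $T$ has determinant dividing $4$, so $T=[2,0,2]$. Hence the $2$-vectors of $K$ generate $R$.

Now let $x$ be a $1$-vector of $K$. Its reflection preserves $K$, and therefore $R$. So $x$ lies in $P^\perp$ or in $P$. The former has no $(-2)$-vector for $\langle\ ,\ \rangle$, so
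$$x=\alpha e+\beta f+lg,\qquad\alpha\beta+\kappa l^2=-1,$$
where $e,f$ is the standard basis of $U\subset P$. Then $\alpha\beta$ is odd and $\langle x,P\rangle=\mathbb Z$, so $\det T=4\kappa$. Moreover $T$ contains $\alpha e-\beta f$, whose square is $2\bmod4$. Thus $T$ is $[2,0,4]$ or $[2,0,8]$, a contradiction. ∎

*Proof of Theorem 1.1.* Put $T:=T_X$. By Lemma 5.1.1, we must count the primitive embeddings $T\to P$ modulo $\mathrm O(P)\times\mathrm{SO}(T)$. Since $\mathrm O(q(P))=\{\pm1\}$ and $-1\in\mathrm{SO}(T)$, we may replace $\mathrm O(P)$ by the subgroup $\widetilde{\mathrm O}(P)$ acting trivially on $q(P)$.

Write $P=h^\perp$ for a primitive $(-2\kappa)$-vector $h\in U\oplus U$. Such a vector is unique up to isometry, and its stabilizer is $\widetilde{\mathrm O}(P)$. Write the complement of $T$ in $U\oplus U$ as $B(-1)$. By gluing [N1], the $\widetilde{\mathrm O}(P)$-orbits correspond to isomorphism classes of triples $(B,h,\gamma)$, where

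- $B$ is an even positive definite binary lattice,
- $h\in B$ is a primitive $2\kappa$-vector,
- $\gamma\colon q(T)\to q(B)$ is an isomorphism.

Completing $h$ to a basis gives $B=[2\kappa,b,(d+b^2)/2\kappa]$, and the pair $(B,h)$ is classified by $\pm b\bmod2\kappa$. Its automorphism group is trivial unless $b\equiv-b\bmod2\kappa$. In that case the group is generated by the reflection $\sigma$ fixing $h$. Hence
$$\sum_{(B,h),\ q(B)\cong q(T)}\frac1{|\mathrm{Aut}(B,h)|}=\frac{\nu_\kappa(T)}2.$$

It remains to show that $\mathrm{Aut}(B,h)\times\mathrm{SO}(T)$ acts freely on the $|\mathrm O(q(T))|$ choices of $\gamma$. There is no pair $(B,h)$ for $d=3$, so we may assume $d>4$.

If a rotation $\varrho\ne1$ acts trivially on $q(T)$, then $d$ divides $\det(1-\varrho)\le4$. So $\mathrm{SO}(T)$ acts faithfully on $q(T)$. Its only elements of order at most $2$ are $\pm1$. Freeness can therefore fail only if $\sigma$ or $-\sigma$ acts trivially on $q(B)$.

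The reflection in a primitive vector of $B$ acts trivially on $q(B)$ only if that vector has square $2$. Now $-\sigma$ is the reflection in $h$, which has square $2\kappa$. And $\sigma$ is the reflection in a generator $h'$ of $h^\perp$. If $b\equiv\kappa$, the square of $h'$ is divisible by $4$. If $b\equiv0$ and $h'$ has square $2$, then $T\cong[2,0,2\kappa]$, which was excluded. So the action is free. ∎

*Proof of Corollary 1.2.* There is one genus of determinant $d$, and $|\mathrm O(q(T_X))|=|\mathrm{SO}(T_X)|=2$. For both values of $\kappa$, the congruence $b^2\equiv-d\bmod4\kappa$ has two solutions modulo $2\kappa$. So there is one quotient of type I and one of type II. Types III–VII have composite discriminant. ∎

*Remark 5.1.2.* The count is unbounded. If $d\equiv7\bmod8$ has $t$ distinct prime divisors, the surface with $T_X=[4,1,(d+1)/4]$ has $2^{t-1}$ quotients of type I.

### 5.2. Surfaces with only such quotients

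**Proposition 5.2.1.** *A singular K3 surface with $d>36$ and an Enriques involution has a quotient with infinite automorphism group.*

*Proof.* Types III–VII require $d\le20$. So we may start from a quotient $Y$ of type I or II. Put $K:=K_Y$ and $\delta:=\det K$. By (2.2), $\delta\ge10$. We change $K$ within its genus and apply Lemma 2.3.2.

*Type II.* The lattice $D_9$ is primitive in $K$, and it lies in the genus of $E_8\oplus[4]$. By Lemma 2.1.1, the genus of $K$ contains $E_8\oplus B$, where $B$ is binary with a primitive $4$-vector. A non-zero vector of square at most $2$ in $B$ would force $\det B\le8$. So we obtain a quotient with root lattice $E_8$, and its automorphism group is infinite.

*Type I.* Here $K=E_8\oplus B$, where $B=[2,\beta,c]$ in a basis $b_1,b_2$, with $\beta\in\{0,1\}$ and $\delta=2c-\beta^2$.

Suppose first that $\delta=10$, so $B=[2,0,5]$. In the unimodular lattice $D_{12}^+$, let $K'$ be the complement of the orthogonal vectors
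$$(-\tfrac32,\tfrac12,\dots,\tfrac12),\qquad(0,\dots,0,1,-1),$$
which have squares $5$ and $2$. Then $K'$ has rank $10$ and determinant $10$, so it is odd. Since $-1$ is a square modulo $10$, it has the discriminant bilinear form of $K$. Thus $K'$ is in the genus of $K$. It has no $1$-vector and its root system is $A_8$, so it gives a quotient with infinite automorphism group.

Suppose now that $\delta\ge11$, so $c\ge6$. Put $b:=b_1+b_2$. Choose $y\in E_8\setminus3E_8$ such that $x:=y+b$ has square divisible by $9$, and form the Kneser neighbour
$$K':=\{z\in K\mid(z,x)\in3\mathbb Z\}+\mathbb Z\,x/3.$$
It agrees with $K$ away from $3$. At $3$, Hensel's lemma replaces $x$ by an isotropic vector congruent to it modulo $9$, which lies in a unimodular hyperbolic plane. Scaling the two isotropic generators of that plane by $3^{\mp1}$ maps $K_3$ onto $K'_3$. So $K'$ is in the genus of $K$.

A vector of $K'\setminus K$ has the form $\pm(y'+b')/3$ with $y'\in y+3E_8$ and $b'\in b+3B$. We have $(y',y')\ge2$. If the $b_2$-coordinate of $b'$ is $1$, then $(b',b')\ge c+2\ge8$. Otherwise that coordinate has absolute value at least $2$, and $(b',b')\ge2\delta$. So the vector has square at least $10/9$, and $K'$ has no $1$-vector.

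Three times the $b_2$-coordinate is an integral linear form on $K'$, represented by a vector of square $18/\delta<2$. Since $E_8$ is unimodular of minimum $2$, this form vanishes on any copy of $E_8$ in $K'$. Such a copy would then lie in $K\cap K'$ and equal the summand $E_8$ of $K$. This contradicts $(y,E_8)\not\subset3\mathbb Z$.

Hence $K'$ gives a quotient that is not of type I. Either its automorphism group is infinite, or it has type II and the first case applies. ∎

*Proof of Theorem 1.3.* A finite automorphism group requires $\operatorname{rank}R_Y\ge9$, hence Picard number at least $19$. For Picard number $19$, the lattice $T_X$ is $U\oplus[4]$ or $U\oplus[8]$, and Theorem 2.4.1 settles both cases.

For singular $X$, Proposition 5.2.1 leaves $d\le36$. The following table has one row for each genus with $d\le36$ that admits an Enriques involution. Columns I and II come from Theorem 1.1, the next column from Section 2.4, and the last from [SV, Table 3.1].

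| $T_X$ | I | II | III–VII | all quotients |
|---|---|---|---|---|
| $\mathbf{[2,1,4]}$ | 1 | 1 | 0 | 2 |
| $\mathbf{[2,0,6]}$ | 0 | 1 | 0 | 1 |
| $[4,2,4]$ | 1 | 0 | 1 | 3 |
| $[2,1,8]$ | 0 | 2 | 0 | 5 |
| $[4,1,4]$ | 2 | 0 | 1 | 4 |
| $[4,0,4]$ | 1 | 1 | 2 | 9 |
| $[2,0,10]$ | 0 | 0 | 0 | 1 |
| $\mathbf{[4,2,6]}$ | 1 | 0 | 1 | 2 |
| $[2,1,12]$ | 1 | 1 | 0 | 7 |
| $[2,0,12]$ | 0 | 0 | 0 | 1 |
| $\mathbf{[4,0,6]}$ | 1 | 0 | 0 | 1 |
| $[2,0,14]$ | 0 | 0 | 0 | 1 |
| $[4,2,8]$ | 1 | 2 | 0 | 24 |
| $[2,1,16]$ | 1 | 1 | 0 | 9 |
| $[2,0,16]$ | 0 | 0 | 0 | 1 |
| $[4,0,8]$ | 2 | 2 | 0 | 33 |
| $[6,2,6]$ | 0 | 1 | 0 | 3 |
| $[2,0,18]$ | 0 | 0 | 0 | 3 |
| $[4,2,10]$ | 1 | 0 | 0 | 2 |
| $[6,0,6]$ | 0 | 0 | 0 | 3 |

The quotients with finite automorphism group exhaust $\mathrm{Enr}(X)$ in exactly the four bold rows. Each of these genera consists of a single class. ∎
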